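# Cohen–Lenstra series of curve singularities: continuation for all plane curves, and an ADE trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that the Cohen–Lenstra series of a node is an entire function divided by an explicit infinite product, and conjectured the same for every reduced curve singularity. We prove that the conjecture holds exactly for the planar singularities. For these we also show that each point $q,q^2,\dots$ is a pole whose order is the number of branches. Over a finite field of odd order $q$ we determine the radius of convergence for every reduced curve singularity. It is $q$ if the singularity is planar, $1$ if it is non-planar but lies on a rational double point, and $0$ otherwise.

## 1. Introduction

Let $(R,\mathfrak m)$ be a complete Noetherian local ring with residue field $k=\mathbb F_q$. Put $t=q^{-1}$ and $(a;b)_n=\prod_{i=0}^{n-1}(1-ab^i)$, and write $\ell$ for length over $R$. The *Cohen–Lenstra series*, or Coh zeta function, of $R$ is

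$$\widehat Z_R(x)=\sum_{n\ge0}a_n(R)x^n,\qquad a_n(R)=\sum_{\ell(M)=n}\frac1{|\operatorname{Aut}M|}.$$

Sums over modules or sheaves are over isomorphism classes. Let $\rho(R)$ be the radius of convergence of $\widehat Z_R$.

Call $R$ a *curve germ* if it is reduced of dimension one. Mixed characteristic is allowed unless we say that $R$ is a $k$-algebra. The normalization of $R$ is a product $\mathcal O=\prod_{j=1}^r\mathcal O_j$ of discrete valuation rings, with residue fields of orders $q^{f_j}$. Put $\delta=\ell(\mathcal O/R)$ and

$$D_d(x)=\prod_{j=1}^r\prod_{i=1}^d\bigl(1-(t^ix)^{f_j}\bigr),\qquad D=D_\infty,\qquad H_R(x)=D(x)\widehat Z_R(x).$$

If all $f_j=1$, then $D(x)=(tx;t)_\infty^r$. The germ is *planar* if its embedding dimension $\varepsilon=\dim_k\mathfrak m/\mathfrak m^2$ is at most $2$. For regular $R$, Cohen and Lenstra [CL] showed that $H_R=1$.

### Previous results

Huang [H, Theorem 1.1] proved that for the node $k[[u,v]]/(uv)$ the series $H_R$ is entire, and that $\widehat Z_R$ has double poles at $q,q^2,\dots$. He conjectured that $H_R$ is entire for every reduced curve singularity [H, Conjecture 1.4]. The best later results that I know of are the following.

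* Huang and Jiang [HJ] proved the conjecture for $y^2=x^n$ by computing the series. Chern and Huang [CH] computed the series of the inert quadratic orders. All these rings have multiplicity two.
* For $X^a=Y^b$ with $a,b$ coprime, Huang, Jiang and Oblomkov [HJO] and Huang, Lau and Ono [HLO] evaluated the series at $x=1$.
* Oblomkov [O] evaluated $\widehat Z_R(1)$ for every plane branch $R\subseteq k[[T]]$. He also showed that, among branches satisfying a Gorenstein condition, $\widehat Z_R(1)$ is finite exactly for the planar ones. This already contradicts the conjecture for the non-planar branches in that class.

To my knowledge, the conjecture had not been proved for any singularity of multiplicity at least three.

### New results

**Theorem A.** *Let $R$ be a singular planar curve germ, in any characteristic.*

1. *The series $H_R=\sum h_nx^n$ is entire. More precisely, $|h_n|\le C^{n+1}q^{-n^2/(18\delta^2)}$ for a constant $C=C(R)$.*
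2. *For every integer $s\ge0$ we have $H_R(q^s)\ge D(1)^2q^{\delta s^2}>0$.*
3. *The series $\widehat Z_R$ continues meromorphically to $\mathbb C$, with a pole of order exactly $r$ at each of $q,q^2,\dots$. If all $f_j=1$, there are no other poles, and*
$$a_n(R)\sim\frac{H_R(q)}{(t;t)_\infty^r}\,\frac{n^{r-1}}{(r-1)!}\,q^{-n}.$$

This extends parts (a) and (b) of Huang's theorem from the node to all planar singularities.

A *rational double point* will mean a normal ring $k[[X,Y,Z]]/(f)$ of multiplicity two with a rational singularity. These are the Du Val, or ADE, singularities, including their non-split forms.

**Theorem B.** *Let $R$ be a non-planar curve germ.*

1. *We have $\rho(R)\le1$, and $\rho(R)=0$ if $\varepsilon\ge4$.*
2. *If $R$ is a quotient of a rational double point, then $\rho(R)=1$.*
3. *If $q$ is odd and $R$ is a $k$-algebra which is not such a quotient, then $\rho(R)=0$.*

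Since $D$ has no zeros in $|x|<q$, the two theorems show that **$H_R$ is entire if and only if $R$ is planar**. For curve germs over $\mathbb F_q$ with $q$ odd, they give

$$\rho(R)=\begin{cases}q&\text{if $R$ is planar,}\\ 1&\text{if $R$ is non-planar and lies on a rational double point,}\\ 0&\text{otherwise.}\end{cases}$$

For example, the three coordinate axes and $k[[T^3,T^4,T^5]]$ have radius $1$. Six lines through the origin of $\mathbb A^3$ that lie on no quadric cone have radius $0$.

**Corollary C.**

1. *Let $C$ be a reduced curve over $\mathbb F_q$ with normalization $\widetilde C$. The quotient $\widehat Z_C/\widehat Z_{\widetilde C}$ of the global Cohen–Lenstra series of [H] is entire if and only if all singularities of $C$ are planar.*
2. *For every nonconstant squarefree $f\in\mathbb F_q[X,Y]$, the following series continues meromorphically to $\mathbb C$:*
$$\sum_{n\ge0}\frac{\#\{(A,B)\in\operatorname{Mat}_n(\mathbb F_q)^2:AB=BA,\ f(A,B)=0\}}{|\operatorname{GL}_n(\mathbb F_q)|}\,x^n.$$
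3. *For an algebraic integer $\alpha$, the sum $\sum_M|M|^{-s}/|\operatorname{Aut}M|$ over finite $\mathbb Z[\alpha]$-modules equals $\prod_{i\ge1}\zeta_{\mathbb Q(\alpha)}(s+i)$ times an entire function.*

We do not decide whether the series in Theorem B(2) continue past the unit circle. Theorem B(3) is proved only in odd equal characteristic.

The proof of Theorem A uses no formula for $H_R$. The numerators of the rank $d$ lattice zeta functions of $R$ are the values at $z=t^d$ of a single series $P(x,z)$. Their degrees grow linearly in $d$, so the coefficient of $x^n$ in $P$ has many zeros near $z=0$. Planarity bounds this coefficient on $|z|\le1$, and the maximum principle then makes it very small at $z=0$.

## 2. A two-variable series

A finite $R/I$-module is a finite $R$-module with the same automorphisms, so

$$a_n(R/I)\le a_n(R).\tag{1}$$

Let $\mu(M)=\dim_kM/\mathfrak mM$, and define

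$$F_R(x,z)=\sum_M\frac{(z;q)_{\mu(M)}}{|\operatorname{Aut}M|}x^{\ell(M)}\in\mathbb R[z][[x]].$$

Then $F_R(x,0)=\widehat Z_R(x)$ and $F_R(x,1)=1$. By Nakayama's lemma, the proportion of maps $R^d\to M$ that are surjective is $(t^d;q)_{\mu(M)}$. Counting kernels of surjections, as in [CL, HJ], gives

$$F_R(x,t^d)=\sum_{L\subseteq R^d}(t^dx)^{\ell(R^d/L)},\tag{2}$$

where $L$ runs over the submodules of finite colength. In particular,

$$a_n(R)\ge q^{-dn}\,\#\{L\subseteq R^d:\ell(R^d/L)=n\}.\tag{3}$$

We also use the standard count of extensions (Riedtmann's formula). In an abelian category with finite $\operatorname{Hom}$ and $\operatorname{Ext}^1$ groups,

$$\sum_E\frac{\#\{U\subseteq E:U\cong E',\ E/U\cong E''\}}{|\operatorname{Aut}E|}=\frac{|\operatorname{Ext}^1(E'',E')|}{|\operatorname{Hom}(E'',E')|\,|\operatorname{Aut}E'|\,|\operatorname{Aut}E''|}.\tag{4}$$

For $k[[X,Y]]$, the next formula interpolates the results of Fulman and Guralnick [FG] at $z=0$ and of Mozgovoy [M] at $z=t^d$. Our proof also covers mixed characteristic.

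**Lemma 1.** *If $S$ is a complete regular local ring of dimension two with residue field $k$, then*

$$F_S(x,z)=\prod_{i\ge1}\frac{(tzx^i;t)_\infty}{(tx^i;t)_\infty}.$$

*Proof.* Let $\sigma(M)$ be the dimension of the socle of $M$. By Matlis duality we may replace $\mu$ by $\sigma$ in the definition of $F_S$.

The Betti numbers of a finite module $N$ satisfy $\beta_0-\beta_1+\beta_2=0$, and the Koszul complex gives $\beta_2=\sigma(N)$. Hence

$$|\operatorname{Ext}^1(N,k^j)|/|\operatorname{Hom}(N,k^j)|=q^{j\sigma(N)}.$$

The $q$-binomial theorem says that

$$(z;q)_{\sigma(M)}=\sum_{j\ge0}(-z)^jq^{\binom j2}\,\#\{U\subseteq M:U\cong k^j\}.$$

Applying (4), we obtain

$$F_S(x,z)=\sum_N\frac{x^{\ell(N)}}{|\operatorname{Aut}N|}\sum_{j\ge0}\frac{q^{\binom j2}(-xzq^{\sigma(N)})^j}{|\operatorname{GL}_j(k)|}.$$

Since $|\operatorname{GL}_j(k)|=q^{j^2}(t;t)_j$, Euler's identity evaluates the inner sum as

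$$(txzq^{\sigma(N)};t)_\infty=(xz;q)_{\sigma(N)}\,(txz;t)_\infty.$$

Thus $F_S(x,z)=(txz;t)_\infty F_S(x,xz)$. Iterating gives $F_S(x,z)=F_S(x,0)\prod_{i\ge1}(tzx^i;t)_\infty$. Setting $z=1$ determines $F_S(x,0)$. ∎

## 3. The numerators in finite rank

In this section $R$ is any singular curve germ. Its conductor is $\mathfrak c=\prod_j\pi_j^{c_j}\mathcal O_j$, where $\pi_j$ is a uniformizer. Each $c_j\ge1$, because $\mathfrak c\subseteq\mathfrak m$. Put

$$c=\ell(\mathcal O/\mathfrak c)=\sum_jf_jc_j,\qquad P_d(x)=D_d(x)F_R(x,t^d).$$

It is known that $P_d$ is a polynomial [BR, HJ]. We need a degree bound and a positivity statement. The proof combines the zeta integrals of [BR] with the extension fibres of [HJ].

**Proposition 2.** *The series $P_d$ is a polynomial of degree at most $(2c-\delta)d$. For integers $0\le s\le d$, we have $P_d(q^s)\ge D(1)^2q^{\delta s^2}$.*

*Proof.* Give $\operatorname{Mat}_d(\mathcal O)$ its Haar probability measure, and put $v(g)=\ell(\operatorname{coker}g)$, which is finite almost everywhere. For $\gamma\in\operatorname{Mat}_d(\mathcal O/\mathfrak c)$, define

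$$\psi_\gamma(x)=D_d(x)\,\mathbb E\bigl[x^{v(g)}\mid g\equiv\gamma\bmod\mathfrak c\bigr].$$

*Step 1: computing $\psi_\gamma$.* This series is a product over the branches. Fix a branch $j$, and write $Q=q^{f_j}$ and $y=x^{f_j}$. We use Hey's classical formula

$$\int_{\operatorname{Mat}_m(\mathcal O_j)}y^{\operatorname{val}\det g}\,dg=\prod_{i=1}^m\frac{1-Q^{-i}}{1-Q^{-i}y}.$$

We may put the $j$th component of $\gamma$ in Smith form $\operatorname{diag}(\pi_j^{e_1},\dots,\pi_j^{e_{d-m}},0_m)$, with all $e_i<c_j$. In a random lift, divide row $i$ by $\pi_j^{e_i}$ for $i\le d-m$, and divide the last $m$ rows by $\pi_j^{c_j}$.

The upper left block of size $d-m$ is now invertible. The lower right block is Haar distributed and independent of the other three blocks, so the Schur complement is Haar distributed too. The $j$th factor of $\psi_\gamma$ is therefore

$$y^{e_1+\dots+e_{d-m}+c_jm}\prod_{i=1}^m(1-Q^{-i})\prod_{i=m+1}^d(1-Q^{-i}y).\tag{5}$$

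This has degree at most $c_jd$ in $y$. At $y=Q^s$, with $0\le s\le d$, it is zero if $m<s$ and positive if $m\ge s$. Hence

$$\deg\psi_\gamma\le cd,\qquad\psi_\gamma(q^s)\ge0.$$

*Step 2: a finite formula for $P_d$.* Let $\mathcal E$ be the set of $R$-submodules $\Lambda\subseteq\mathcal O^d$ with $\mathcal O\Lambda=\mathcal O^d$. Each contains $\mathfrak c\Lambda=\mathfrak c\mathcal O^d$. So $\mathcal E$ is finite, and $\ell(\mathcal O^d/\Lambda)\le cd$.

Let $L\subseteq R^d$ have finite colength. The matrices $g$ with $g\mathcal O^d=\mathcal OL$ form a set of measure $D_d(1)\,t^{d\ell(\mathcal O^d/\mathcal OL)}$. For each such $g$, the module $\Lambda=g^{-1}L$ belongs to $\mathcal E$, and

$$\ell(R^d/L)=v(g)+\ell(\mathcal O^d/\Lambda)-d\delta.$$

Conversely, every pair $(g,\Lambda)$ with $v(g)<\infty$, $\Lambda\in\mathcal E$ and $g\Lambda\subseteq R^d$ arises from exactly one $L$. The condition $g\Lambda\subseteq R^d$ depends only on the class $\gamma$ of $g$ modulo $\mathfrak c$. Hence (2) gives

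$$P_d(x)=\frac{q^{-cd^2}}{D_d(1)}\sum_{\substack{\Lambda\in\mathcal E,\ \gamma\\ \gamma\Lambda\subseteq R^d}}(t^dx)^{\ell(\mathcal O^d/\Lambda)-d\delta}\,\psi_\gamma(x).\tag{6}$$

The right side is a Laurent polynomial of degree at most $(2c-\delta)d$, and the left side is a power series. This proves the first assertion.

*Step 3: the lower bound.* Every term of (6) is nonnegative at $x=q^s$. Keep only the terms with $\Lambda=hR^d$, where $h$ runs over representatives of $\operatorname{GL}_d(\mathcal O)/\operatorname{GL}_d(R)$. There are $q^{\delta d^2}D_d(1)/(t;t)_d$ such $\Lambda$, each of colength $d\delta$.

For each $h$, keep only $\gamma=\beta h^{-1}$, where $\beta\in\operatorname{Mat}_d(R/\mathfrak c)$ has an invertible upper left block of size $d-s$ and zero Schur complement. There are $(t;t)_{d-s}\,q^{(c-\delta)(d^2-s^2)}$ such $\beta$. On every branch they have $m=s$ and all $e_i=0$, so (5) gives $\psi_\gamma(q^s)=q^{cs^2}D_s(1)D_{d-s}(1)$. Multiplying these quantities,

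$$P_d(q^s)\ge q^{\delta s^2}\,\frac{(t;t)_{d-s}}{(t;t)_d}\,D_s(1)D_{d-s}(1)\ge q^{\delta s^2}D(1)^2.\qquad∎$$

## 4. Proof of Theorem A

Let $R$ be singular and planar. By Cohen's structure theorem, $R$ is a quotient of a ring $S$ as in Lemma 1. It is a hypersurface, hence Gorenstein, so $c=2\delta$. Proposition 2 therefore gives $\deg P_d\le\kappa d$ with $\kappa=3\delta$.

Define

$$P(x,z)=\frac{D(x)}{D(xz)}F_R(x,z)=\sum_{n\ge0}p_n(z)x^n.$$

Each $p_n$ is a polynomial. We have $P(x,0)=H_R(x)$. Since $D(x)/D(t^dx)=D_d(x)$, we also have $P(x,t^d)=P_d(x)$.

For $|z|\le1$ we have $|(z;q)_\mu|\le(-1;q)_\mu$. So on $|x|\le\frac12$, $|z|\le1$, the series $F_R(x,z)$ is dominated termwise by $F_S(\frac12,-1)$. This number is finite, because the product in Lemma 1 is holomorphic on $|x|<1$. The factor $D(x)/D(xz)$ is bounded on the same set. Cauchy's estimate gives a constant $B$ such that

$$|p_n(z)|\le B\,2^n\qquad(|z|\le1,\ n\ge0).$$

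Fix $n\ge1$ and put $m=\lceil n/\kappa\rceil-1$. By the degree bound, $p_n$ vanishes at $t,t^2,\dots,t^m$. Thus

$$p_n(z)\prod_{i=1}^m\frac{1-t^iz}{z-t^i}$$

is a polynomial with the same modulus as $p_n$ on $|z|=1$. By the maximum principle,

$$|p_n(z)|\le B\,2^n\prod_{i=1}^m\left|\frac{z-t^i}{1-t^iz}\right|\qquad(|z|\le1).$$

For $0\le z\le t^m$, the $i$th factor is at most $t^i$. Together with the vanishing at $t,\dots,t^m$, this gives

$$|p_n(z)|\le B\,2^n\,t^{m(m+1)/2}\qquad\text{for all }z\in\{0,t,t^2,\dots\}.\tag{7}$$

Now $m(m+1)/2\ge n^2/(2\kappa^2)-n/(2\kappa)$. Taking $z=0$ proves part 1.

For each $n$ we have $p_n(t^d)\to p_n(0)$ as $d\to\infty$, and the bound (7) is independent of $d$. By dominated convergence, $P_d\to H_R$ locally uniformly on $\mathbb C$. Proposition 2 now gives part 2.

Finally, $\widehat Z_R=H_R/D$. At $q^s$, for $s\ge1$, the function $D$ vanishes to order exactly $r$, while $H_R$ does not vanish. If all $f_j=1$, then $D$ has no other zeros. In that case $x=q$ is the only pole in $|x|<q^2$, and its leading term is $H_R(q)(t;t)_\infty^{-r}(1-tx)^{-r}$. This gives the asymptotic formula and proves part 3. ∎

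## 5. Lower bounds

We use repeatedly that an $n$-dimensional $k$-space has at least $q^{a(n-a)}$ subspaces of dimension $a$.

**Proof of Theorem B(1).** Every subspace of codimension $d$ in $\mathfrak mR^d/\mathfrak m^2R^d\cong k^{\varepsilon d}$ gives a submodule of $R^d$ of colength $2d$. By (3),

$$a_{2d}(R)\ge q^{-2d^2}q^{(\varepsilon-1)d^2}=q^{(\varepsilon-3)d^2}.$$

Both assertions follow. ∎

Divergence in embedding dimension three needs larger families. Give $X,Y,Z$ one of the weight systems

$$\mathbf w=(1,1,1),\qquad(1,1,2),\qquad(1,2,3).$$

These are the weights of the simple elliptic hypersurface singularities. Let $\mathfrak a_{\mathbf w}\subset k[[X,Y,Z]]$ be generated by the monomials of weight at least $3$, $4$, $6$ respectively. The first construction below is in the spirit of Guralnick's large family of commuting triples [Gu].

**Proposition 3.** *In all three cases, the ring $R_{\mathbf w}=k[[X,Y,Z]]/\mathfrak a_{\mathbf w}$ has $\rho(R_{\mathbf w})=0$.*

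*Proof.* We use the following count.

$(*)$ Let $B'\subseteq B$ be finite modules with $\mathfrak mB'=0$. Suppose that $\mu(B/B')=e$ and $\dim B'/(B'\cap\mathfrak mB)\ge b\ge a$. Then at least $q^{a(b+e-a)}$ submodules $L\subseteq B$ of colength $a$ satisfy $L+B'=B$.

To see this, note that $\dim B/\mathfrak mB\ge b+e$. Fix an $a$-dimensional subspace of the image of $B'$ in $B/\mathfrak mB$, and take the preimages in $B$ of all its complements.

Let $G=R_{\mathbf w}^d=\bigoplus G_i$, graded by weight. In each construction, the final submodule determines all the earlier choices.

*Weights $(1,1,1)$.* The $G_i$ have dimensions $d,3d,6d$. Choose $V\subset G_1$ of dimension $d$, in at least $q^{2d^2}$ ways. Apply $(*)$ to $B=V\oplus G_2$ and $B'=G_2$. Since $\dim\mathfrak mB\le3d$, we may take $(e,b,a)=(d,3d,d)$. We obtain at least $q^{5d^2}$ submodules of $G$ of colength $4d$. By (3), $a_{4d}\ge q^{d^2}$.

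*Weights $(1,1,2)$.* The dimensions are $d,2d,4d,6d$. Choose $V\subset G_2$ of dimension $2d$, in at least $q^{4d^2}$ ways. Take $B=V\oplus G_3$ and $B'=G_3$. Here $\mathfrak mB=XV+YV$ has dimension at most $4d$, so we may take $(e,b,a)=(2d,2d,d)$. We obtain at least $q^{7d^2}$ submodules of colength $6d$. Thus $a_{6d}\ge q^{d^2}$.

*Weights $(1,2,3)$.* Take $d=2m$. The dimensions are $2m,2m,4m,6m,8m,10m$. Choose $V\subset G_3$ of dimension $3m$, in at least $q^{9m^2}$ ways. Multiplication by $X$ is injective on $G_3$, so $\dim XV=3m$.

First work in $G/G_5$. Apply $(*)$ to $B=V\oplus G_4$ and $B'=G_4$, with $(e,b,a)=(3m,5m,3m)$. This gives at least $q^{15m^2}$ submodules $\bar L$ of dimension $8m$. Each projects onto $V$, so $\mathfrak m\bar L=XV$ and $\mu(\bar L)=5m$.

Next view $\bar L$ as a subspace of $G_3\oplus G_4$, and take $B=\bar L\oplus G_5\subset G$ and $B'=G_5$. The space $\mathfrak mB=X\bar L+YV$ has dimension at most $11m$, and its image modulo $G_5$ has dimension $3m$. Hence $\dim(\mathfrak mB\cap G_5)\le8m$. Applying $(*)$ with $(e,b,a)=(5m,2m,2m)$ gives at least $q^{10m^2}$ further choices.

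In total we have at least $q^{34m^2}$ submodules of colength $(2+2+4+3+3+2)m=16m$. By (3), $a_{16m}\ge q^{34m^2-32m^2}=q^{2m^2}$. ∎

## 6. Rational double points

Theorem B(2) follows from Theorem B(1), inequality (1), and the next result.

**Theorem 4.** *If $A$ is a rational double point, then $\rho(A)\ge1$.*

Let $\pi:\Sigma\to\operatorname{Spec}A$ be the minimal resolution, with exceptional curves $C_1,\dots,C_e$. We use the following standard facts [L]: $R\Gamma(\mathcal O_\Sigma)=A$, the dualizing sheaf of $\Sigma$ is trivial, and the matrix $(C_i\cdot C_j)$ is negative definite. Dimensions and intersection numbers are taken over $k$.

Let $\mathcal C$ be the category of coherent sheaves on $\Sigma$ supported set-theoretically on $\bigcup C_i$. For $E\in\mathcal C$, let $m_i(E)$ be its length at the generic point of $C_i$. Put

$$[E]=(\chi(E),m_1(E),\dots,m_e(E))\in\mathbb Z^{e+1},\qquad\|E\|=|\chi(E)|+\sum_i m_i(E).$$

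Serre duality gives $\operatorname{Ext}^2(E,E')\cong\operatorname{Hom}(E',E)^*$. Riemann–Roch gives

$$\langle E,E'\rangle:=\sum_{i=0}^2(-1)^i\dim\operatorname{Ext}^i(E,E')=-\sum_{i,j}m_i(E)m_j(E')\,C_i\cdot C_j.$$

This form is symmetric and positive semidefinite. Define

$$w(E)=\frac{q^{\langle E,E\rangle/2}}{|\operatorname{Aut}E|},\qquad W(y)=\sum_E w(E)y^{\|E\|},$$

where the sum is over those $E\in\mathcal C$ with $H^0(E)=0$ or $H^1(E)=0$.

**Lemma 5.** *We have $W(y)<\infty$ for $0<y<1$.*

*Proof.* We use the Harder–Narasimhan factorization familiar from counting sheaves on K3 surfaces [J].

*Slopes.* Give a nonzero sheaf $E$ the slope $[E]/\sum_i m_i(E)\in\mathbb Q^{e+1}$, ordered lexicographically. Zero-dimensional sheaves have slope $\infty$. Every sheaf in $\mathcal C$ has a unique filtration with semistable factors of decreasing slopes [R]. To construct it, first take the maximal zero-dimensional subsheaf. Then take the usual filtration for the slope $\chi/\sum m_i$. Finally refine each factor inside the finite-length category of semistable sheaves to which it belongs.

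There are no nonzero maps from a semistable sheaf to one of lower slope. The semistable sheaves of slope $\nu$, together with $0$, form an extension-closed abelian category $\mathcal C_\nu$ of finite length. Put $W_\nu(y)=\sum_{E\in\mathcal C_\nu}w(E)y^{\|E\|}$.

*Factorization.* If $\operatorname{Hom}(E',E'')=0$, then $\operatorname{Ext}^2(E'',E')=0$. The right side of (4) is then

$$\frac{q^{-\langle E'',E'\rangle}}{|\operatorname{Aut}E'|\,|\operatorname{Aut}E''|}.$$

By symmetry of the form and induction, the sheaves with prescribed Harder–Narasimhan factors $E_1,\dots,E_l$ have total weight $\prod w(E_i)$.

If $H^1(E)=0$, the last factor of $E$ also has $H^1=0$, because $H^2$ vanishes on $\mathcal C$. Since the slopes decrease, all factors then have $\chi\ge0$. If $H^0(E)=0$, the first factor has $H^0=0$, so all factors have $\chi\le0$. In both cases $\|E\|=\sum\|E_i\|$. Therefore

$$W(y)\le W_\infty(y)\prod_{\nu\ne\infty}W_\nu(y).\tag{8}$$

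*Slope $\infty$.* Apply Lemma 1 with $z=0$ at each closed point $p$ of $\bigcup C_i$. This gives

$$W_\infty(y)=\prod_p\prod_{i,j\ge1}\bigl(1-(y^it^j)^{\deg p}\bigr)^{-1}.$$

The product converges for $y<1$, since there are $O(q^n)$ such points of degree $n$.

*Finite slopes.* Suppose that $\nu\neq\infty$ and $\mathcal C_\nu\ne0$. The classes of its nonzero objects are positive multiples of $\nu$, so any two such objects have $\langle E,E'\rangle>0$. Two non-isomorphic simple objects would have $\langle E,E'\rangle=-\dim\operatorname{Ext}^1(E,E')\le0$. So $\mathcal C_\nu$ has just one simple object $E_\nu$.

Its endomorphism ring $\Delta$ is a finite field, and

$$0<\langle E_\nu,E_\nu\rangle=2\dim_k\Delta-\dim_k\operatorname{Ext}^1(E_\nu,E_\nu).$$

Hence $\operatorname{Ext}^1(E_\nu,E_\nu)$ has dimension at most one over $\Delta$, on either side. By Gabriel's criterion ([Ga]; see [CK, §1.7]), a length category with these properties is uniserial and has at most one indecomposable object of each length.

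Let $E\in\mathcal C_\nu$ have $h$ distinct indecomposable summands. Then $\operatorname{End}E$ modulo its radical is a product of $h$ matrix algebras over finite extensions of $k$. Since $\langle E,E\rangle\le2\dim\operatorname{End}E$, we get

$$w(E)\le\frac{|\operatorname{End}E|}{|\operatorname{Aut}E|}\le(t;t)_\infty^{-h}.$$

By the Krull–Schmidt theorem,

$$W_\nu(y)\le\prod_{l\ge1}\left(1+\frac{y^{l\|E_\nu\|}}{(1-y)(t;t)_\infty}\right).$$

The vectors $l[E_\nu]$ are distinct for distinct pairs $(l,\nu)$, and $\sum_{v\in\mathbb Z^{e+1}}y^{\|v\|_1}<\infty$. Thus the product in (8) converges. ∎

**Proof of Theorem 4.** We replace finite $A$-modules by two-term complexes on $\Sigma$, in the manner of Bridgeland's perverse coherent sheaves [B].

Let $M$ have length $n$, and put $T_i=L_i\pi^*M\in\mathcal C$. The projection formula gives $R\Gamma(L\pi^*M)=M$. Coherent cohomology on $\Sigma$ vanishes above degree one, so the hypercohomology spectral sequence degenerates. It yields

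$$H^0(T_i)=0\quad(i\ne0),\qquad H^1(T_i)=0\quad(i\ne1),\qquad h^0(T_0)+h^1(T_1)=n.\tag{9}$$

In particular, $|\chi(T_0)|+|\chi(T_1)|=n$. Since $\operatorname{Tor}$ is half exact, a composition series of $M$ gives $m_j(T_i)\le n\,m_j(L_i\pi^*k)$. So there is a constant $N=N(A)$ with

$$\|T_0\|+\|T_1\|\le Nn.\tag{10}$$

Put $\Phi M=\tau_{\ge-1}L\pi^*M$. By (9), the discarded part has no hypercohomology, so $R\Gamma(\Phi M)=M$. The adjunctions for truncation and for $L\pi^*$ give

$$\operatorname{Hom}(\Phi M,\Phi M')=\operatorname{Hom}(L\pi^*M,\Phi M')=\operatorname{Hom}_A(M,M').$$

Thus $\Phi$ is a fully faithful functor to the derived category of $\Sigma$.

Now fix $T_0$ and $T_1$. Consider the complexes $K$ whose only cohomology sheaves are $\mathcal H^0K\cong T_0$ and $\mathcal H^{-1}K\cong T_1$. The triangle

$$T_1[1]\to K\to T_0\xrightarrow{\ \xi\ }T_1[2]$$

identifies their isomorphism classes with the orbits of $\operatorname{Aut}T_0\times\operatorname{Aut}T_1$ on $\operatorname{Ext}^2(T_0,T_1)$. The group $\operatorname{Aut}K$ surjects onto the stabilizer of $\xi$, with kernel $\operatorname{Hom}(T_0,T_1[1])=\operatorname{Ext}^1(T_0,T_1)$. Therefore

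$$\sum_K\frac1{|\operatorname{Aut}K|}=\frac{|\operatorname{Ext}^2(T_0,T_1)|}{|\operatorname{Ext}^1(T_0,T_1)|\,|\operatorname{Aut}T_0|\,|\operatorname{Aut}T_1|}\le\frac{q^{\langle T_0,T_1\rangle}}{|\operatorname{Aut}T_0|\,|\operatorname{Aut}T_1|}\le w(T_0)w(T_1).$$

The last inequality holds because the form is positive semidefinite.

Summing over the pairs allowed by (9) and (10) gives $a_n(A)\le y^{-Nn}W(y)^2$ for every $0<y<1$. By Lemma 5, $\rho(A)\ge y^N$. Let $y\to1$. ∎

## 7. Proof of Theorem B(3) and Corollary C

Let $q$ be odd. By Theorem B(1), we may assume that $R=k[[X,Y,Z]]/I$ with $I\subseteq(X,Y,Z)^2$. In view of (1) and Proposition 3, it suffices to prove the following.

**Proposition 6.** *Either $R$ is a quotient of a rational double point, or, in suitable formal coordinates, $I$ is contained in one of the three ideals $\mathfrak a_{\mathbf w}$.*

Let $\mathfrak n$ be the maximal ideal of $k[[X,Y]]$. Call $g\in\mathfrak n^2$ *degenerate* if $g\in\mathfrak n^4$, or if $g\in((\lambda)+\mathfrak n^2)^3$ for a nonzero linear form $\lambda$. In the second case the cubic part of $g$ is a multiple of $\lambda^3$. Degeneracy is independent of coordinates and depends only on $g$ modulo $\mathfrak n^6$. Since $k$ is perfect, degeneracy and reducedness are unchanged on passing to $\bar k$.

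A series of order three is degenerate exactly when its strict transform under one blow-up still has a triple point. So the reduced nondegenerate series are the simple plane curve singularities. We use the classical fact that, in characteristic different from two,

$(**)$ *if $g\in\mathfrak n^2$ is reduced and nondegenerate, then $Z^2+g$ defines a rational double point.*

See [BHPV, II.8 and III.7], and [GK] or [L, §24] for positive characteristic.

*Proof of Proposition 6.* If $I\subseteq(X,Y,Z)^3$, we are done. Otherwise $I$ has an element of order two. After a linear change, Weierstrass preparation and completing the square, $I$ contains an element $f=Z^2+g(X,Y)$ with $g\in\mathfrak n^2$. Call any such choice of coordinates and of $f\in I$ a *presentation*.

Given a presentation, let $J$ be the $k[[X,Y]]$-module of elements of $I$ of the form $h=a+Zb$, with $a,b\in k[[X,Y]]$. Weierstrass division gives $I=(f)+J$. Each $h\in J$ gives another presentation:

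$$f+h=(Z+b/2)^2+g_h,\qquad g_h=g+a-b^2/4.$$

*Case 1: some presentation has $g$ nondegenerate.* If $g$ is reduced, apply $(**)$. Otherwise, since $g$ has order at most three, we may choose coordinates in which $g=Y^2g'$. Nondegeneracy forces $g'$ to be a unit or to have linear part linearly independent of $Y$. Thus the initial form of $Yg'$ is squarefree, of degree at most two.

The ideal $I$ is a finite intersection of primes of dimension one. Choose $u\notin(Y,Z)$ lying in all of these primes other than $(Y,Z)$. Then $Yu\in I$. Since $f\in I\cap(Y,Z)$, we may reduce $u$ modulo $f$ and assume that $u=a+Zb$ with $Y\nmid a$. For $h=X^6Yu\in J$, we find

$$g_h=Y\bigl(Yg'+X^6a-X^{12}Yb^2/4\bigr).$$

The second factor has the same initial form as $Yg'$, so it is reduced. It is not divisible by $Y$. Hence $g_h$ is reduced. It is also nondegenerate, because $g_h\equiv g\bmod\mathfrak n^6$. By $(**)$, the element $f+h\in I$ defines a rational double point.

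*Case 2: every presentation has $g\in\mathfrak n^4$.* Fix one. For $h=a+Zb\in J$, both $g_h$ and $g_{-h}$ lie in $\mathfrak n^4$. Subtracting and adding gives $a\in\mathfrak n^4$ and $b\in\mathfrak n^2$. Hence $I\subseteq\mathfrak a_{(1,1,2)}$.

*Case 3: every presentation has $g$ degenerate, and one has $g\notin\mathfrak n^4$.* In that presentation we may assume that $g\in(Y,X^2)^3$, with cubic part $\theta Y^3\ne0$. Give $X,Y,Z$ the weights $1,2,3$, and let $\operatorname{wt}$ denote weighted order. The ideal $(Y,X^2)^3$ consists of the series in $X,Y$ with $\operatorname{wt}\ge6$. So $\operatorname{wt}f=6$.

Suppose that some $h=a+Zb\in J$ has $\operatorname{wt}h<6$. Multiplying by a power of $X$, we may assume that $\operatorname{wt}h=5$. Then $\operatorname{wt}a\ge5$, so $a\in\mathfrak n^3$ and its cubic part has the form $\alpha Y^3+\beta XY^2$. Replacing $h$ by $-h$ if necessary, we may assume that $\theta+\alpha\ne0$.

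Since $g_h$ is degenerate, it lies in $\mathfrak n^3$, which forces $b\in\mathfrak n^2$. The cubic part of $g_h$ is therefore $Y^2((\theta+\alpha)Y+\beta X)$. This is nonzero and divisible by $Y$, so the linear form witnessing degeneracy must be proportional to $Y$. Thus $\operatorname{wt}g_h\ge6$, and so $\operatorname{wt}(a-b^2/4)\ge6$.

As $\operatorname{wt}a\ge5$, we get $2\operatorname{wt}b\ge5$. Hence $\operatorname{wt}b\ge3$, and then $\operatorname{wt}a\ge6$. This contradicts $\operatorname{wt}h=5$. Therefore $I\subseteq\mathfrak a_{(1,2,3)}$. ∎

This completes the proof of Theorem B.

**Proof of Corollary C.** The Euler product of [H, §4] gives

$$\widehat Z_C(x)/\widehat Z_{\widetilde C}(x)=\prod_{p\text{ singular}}H_{R_p}(x^{\deg p}),\qquad R_p=\widehat{\mathcal O}_{C,p}.$$

If all $R_p$ are planar, this is entire by Theorem A. Conversely, if it is entire, then $\prod_{p\text{ singular}}\widehat Z_{R_p}(x^{\deg p})$ converges on $|x|<q$. Each factor has nonnegative coefficients and constant term $1$, so each converges there. By Theorem B(1), all $R_p$ are planar. This proves part 1.

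By [H, §4], the series in part 2 is $\widehat Z_C$ for the plane curve $C=\{f=0\}$. Moreover $\widehat Z_{\widetilde C}(x)=\prod_{i\ge1}Z_{\widetilde C}(t^ix)$, where $Z_{\widetilde C}$ is the Hasse–Weil zeta function. This product is meromorphic on $\mathbb C$, so part 2 follows from part 1.

For part 3, the Euler product expresses the sum as $\prod_{i\ge1}\zeta_{\mathbb Q(\alpha)}(s+i)$ times the finite product of the functions $H_{R_{\mathfrak p}}(N\mathfrak p^{-s})$ over the singular primes $\mathfrak p$ of $\mathbb Z[\alpha]$. Each completion $R_{\mathfrak p}$ is planar, because $\mathbb Z[\alpha]$ is a quotient of $\mathbb Z[X]$. So Theorem A applies. ∎
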